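\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\dl}{\underline{\delta}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1:}}

\begin{document}

\title{\textsc{Random Disclosure Costs: Sharp Conditions for\\ Existence and Uniqueness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a manager who privately knows both the value of the firm and the cost of disclosing it. When the two are independent, Bertomeu, Cheynel and Hu (2026a) obtain a partial disclosure equilibrium under a thin lower tail, and uniqueness under a logconcave density. We replace these assumptions with necessary and sufficient conditions. There is at most one such equilibrium for every distribution of nonnegative costs if and only if the integral of the c.d.f.\ of firm value is strictly logconcave, which is also the condition for fixed costs. The result extends, again sharply, to costs that depend on firm value. It fails when disclosure can carry a benefit, and we find the inequality that takes its place. We also characterize existence, and identify the cost distributions that guarantee existence or uniqueness for every prior. Finally, with normal costs and any prior, greater cost uncertainty always reduces disclosure if and only if the mean cost is nonpositive, which corrects an earlier comparative static.
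\end{abstract}

\section{Introduction}

The two classic obstacles to unraveling have very different equilibrium properties. When the manager may be uninformed, as in Dye (1985) and Jung and Kwon (1988), there is exactly one equilibrium whatever the distribution of firm value. When disclosure has a fixed cost, as in Jovanovic (1982) and Verrecchia (1983), there may be several equilibria with withholding, or none.

Bertomeu, Cheynel and Hu (2026a), hereafter BCH, embed both frictions in a model with a privately observed random cost. Their central result for costs independent of firm value (Proposition 4.1; see also Proposition 3.4) is that a partial disclosure equilibrium exists if the density of firm value has a thin lower tail, and is unique if this density is also logconcave. Logconcavity of the density excludes the lognormal and Pareto distributions. It is also more than either classic model needs, so it is unclear what the randomness of costs really requires.

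We answer this question with necessary and sufficient conditions. Most are stated in terms of
\[
\delta(t)=t-\E(\tx\mid \tx<t),
\]
the amount that a firm of value $t$ loses by pooling with all worse firms. Under a fixed cost $c$, equilibrium thresholds solve $\delta(t)=c$. Uniqueness for all fixed costs therefore requires $\delta$ to be strictly increasing. Our main result, Proposition \ref{p:nonneg}, shows that nothing more is needed for an arbitrary distribution of nonnegative costs, including distributions with mass at infinity. The result also covers type-dependent costs: uniqueness holds for all nonnegative costs that grow no faster than a function $A$ of firm value if and only if $\delta-A$ is strictly increasing.

One might hope that the sign of the cost is irrelevant. This is false. If some managers benefit from disclosing, there can be multiple equilibria even though every fixed cost yields at most one. Proposition \ref{p:signed} gives the exact condition under which equilibrium prices always form an interval, and the interval has at most one point when the condition holds strictly. For type-independent costs, the condition lies strictly between monotonicity of $\delta$ and logconcavity of the c.d.f.

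For existence, the exact condition across type-independent costs is $\inf\delta=0$. When it fails and the prior is regular, a single exponential moment of the cost decides whether withholding can be sustained. We also fix the cost distribution $H$ and vary the prior. Existence holds for every prior if and only if $c(1-H(c))$ does not tend to zero as $c\to\infty$. Uniqueness holds for every prior if and only if this function is nondecreasing for $c>0$. These two properties explain the robustness of the model with uncertain information endowment.

Last, we revisit cost uncertainty. Proposition 4.2 of BCH states that, with normal costs, disclosure decreases in the variance of costs if their mean is small enough or their variance is large enough. We prove that a nonpositive mean suffices, for every prior and every variance. With a positive mean, however, disclosure \emph{increases} in the variance once the variance is large, so the second half of their statement does not hold.

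The closest antecedent of our main result, besides BCH, is the fixed-cost analysis of Bagnoli and Bergstrom (2005). They relate monotonicity of $\delta$ to logconcavity of the integrated c.d.f.; Whitmeyer and Zhang (2022) give a recent application. Kartik, Lee and Suen (2026) combine a fixed cost with uncertain information endowment. They show that equilibrium is unique if the cost is nonpositive and may not be otherwise. Bird (2018) studies privately known costs in a dynamic model, and Bertomeu, Cheynel and Hu (2026b) obtain multiplicity from a different source, noise in the processing of disclosures. On the technical side, the idea that single crossing of all mixtures can be tested on pairs comes from Quah and Strulovici (2012). It guides the proof of Proposition \ref{p:signed}, although we give a direct argument.

Section \ref{s:model} sets up the model. Section \ref{s:eq} treats existence and uniqueness for costs that may depend on firm value. Section \ref{s:indep} specializes to type-independent costs and studies cost uncertainty. Section \ref{s:conc} concludes. All proofs are in the Appendix.

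\section{The Random-Cost Model}\label{s:model}

A manager privately observes the value $\tx$ of the firm and a disclosure cost $\tc\in[-\infty,\infty]$. The value has a density $f$, a c.d.f.\ $F$ and a finite mean $\mu$. We place no restriction on its support, whose lower end is denoted $\ell\ge-\infty$. The cost has conditional c.d.f.\ $H(\cdot|x)$, and $\Hb=1-H$. Disclosure pays $x-c$, and silence pays the non-disclosure price $y$. As in BCH, the manager withholds if and only if $x-c<y$. Define
\[
N(y)\equiv\Pr(\tx-\tc<y),\qquad \Gamma(y)\equiv\E\big[(\tx-y)\mathbf 1_{\tx-\tc<y}\big].
\]

\begin{definition}
A partial disclosure equilibrium is a price $y$ with $N(y)>0$ and $y=\E(\tx\mid\tx-\tc<y)$, that is, $N(y)>0$ and $\Gamma(y)=0$. We call such a $y$ an equilibrium price.
\end{definition}

Every equilibrium price exceeds $\ell$. When $\ell$ is finite, there is also an unraveling equilibrium if and only if $\tx-\tc\ge\ell$ almost surely (BCH, Proposition 3.1).

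Let $I(t)\equiv\int_{-\infty}^tF(x)dx=\E(t-\tx)^+$. For $t>\ell$, let
\[
Q(t)\equiv\E(\tx\mid\tx<t),\qquad \delta(t)\equiv t-Q(t)=\frac{I(t)}{F(t)},\qquad \dl\equiv\inf_{t>\ell}\delta(t).
\]
The function $Q$ is continuous and nondecreasing, with limits $\ell$ at $\ell$ and $Q(\infty)=\mu$. Hence $\delta$ is continuous and tends to infinity with $t$. Since $(\log I)'=1/\delta$, the function $\delta$ is strictly increasing if and only if $I$ is strictly logconcave on $(\ell,\infty)$.

It is convenient to write $\tc=C(\tx,\tilde u)$ with $\tilde u$ independent of $\tx$. This is always possible, by taking $C(x,\cdot)$ to be the quantile function of $H(\cdot|x)$. We call each function $C(\cdot,u)$ on $(\ell,\infty)$ a \emph{schedule}. A random cost is thus a mixture of deterministic schedules, and
\begin{equation}\label{e:mix}
\Gamma(y)=\E\,G_{\tilde u}(y),\qquad G_u(y)\equiv\int(x-y)\mathbf 1_{x-C(x,u)<y}\,dF(x).
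\end{equation}

\begin{lemma}\label{l:cross}
Suppose that $\tc\ge0$, or that $\tx-\tc$ has no atom in $\R$. If $N(y_0)>0$ and $\Gamma(y_0)\ge0$, there is a largest equilibrium price $y^*$, and $y^*\ge y_0$. The inequality is strict if $\Gamma(y_0)>0$.
\end{lemma}

The no-atom condition holds whenever $\tc$ is independent of $\tx$, and it makes $\Gamma$ continuous. The largest equilibrium price is the only one that can be neologism-proof (BCH, Proposition 3.5), and our comparative statics refer to it.

\section{Equilibrium: Existence and Uniqueness}\label{s:eq}

We begin with existence. Withholding can be sustained as soon as some cost level, weighted by the probability of reaching it, exceeds the smallest loss from pooling.

\begin{proposition}\label{p:exist}
Suppose that $\tc\ge0$, or that $\tx-\tc$ has no atom in $\R$. Let $c_0,\varepsilon>0$ be such that $\Pr(\tc\ge c_0\mid\tx=x)\ge\varepsilon$ for all $x$. If $\varepsilon c_0>\dl$, there is a partial disclosure equilibrium.
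\end{proposition}

The bound cannot be lowered, because a fixed cost below $\dl$ admits no such equilibrium.

Uniqueness requires a limit on how fast costs rise with value. Indeed, under the schedule $C=\delta$, every price in $(\ell,\mu)$ is an equilibrium. Let $A$ be a nondecreasing real function on $(\ell,\infty)$ such that $x-A(x)$ is strictly increasing. We say that a nonnegative cost \emph{grows no faster than $A$} if it is a mixture of schedules with values in $[0,\infty]$ such that
\[
C(x_2,u)\le C(x_1,u)+A(x_2)-A(x_1)\qquad\text{for all }x_1<x_2 .
\]
Equivalently, the conditional distribution of $\tc-A(x)$ given $\tx=x$ is nonincreasing in $x$ in the sense of first-order stochastic dominance. The case $A=0$ already contains all nonnegative type-independent costs.

\begin{proposition}\label{p:nonneg}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\delta-A$ is strictly increasing on $(\ell,\infty)$;
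\item[(ii)] every nonnegative cost that grows no faster than $A$ admits at most one partial disclosure equilibrium;
\item[(iii)] statement (ii) holds for deterministic costs.
\end{enumerate}
If $A=0$, it suffices to consider fixed costs in (iii). If (i) holds and $\ell$ is finite, every cost in (ii) admits exactly one equilibrium, counting unraveling.
\end{proposition}

To see the intuition, let $S(p)$ be the size of the bottom pool of firms whose average value is $p$, so that $S(Q(t))=F(t)$. Fix a schedule, and let $g$ be the amount by which the average value of its withholding firms exceeds the price $y$. This schedule contributes $gS(y+g)$ to $\Gamma(y)$. Condition (i) has two consequences. First, $g$ falls when the price rises. Second, $S$ is logconcave, so that, holding $g$ fixed, a higher price expands the overpriced pools proportionally more than the underpriced ones. Both effects make $\Gamma/S$ decrease, whatever the mixture of schedules.

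For example, if $\tx$ is uniform on $[0,1]$ and $A(x)=\theta x$, condition (i) reads $\theta<1/2$. This is the familiar boundary in the market for lemons (Akerlof 1970), and it now applies to random costs as well.

The argument uses the fact that a manager with a nonnegative cost never discloses a value below the price. With benefits from disclosure, the marginal firm may lie below the price, and a further condition appears. Let $\Theta\subset(-\infty,1)$ be a compact interval. We say that a cost, of arbitrary sign, \emph{has slopes in $\Theta$} if each schedule is identically $+\infty$, identically $-\infty$, or real-valued with all difference quotients in $\Theta$. The costs with slopes in $\{0\}$ are exactly the type-independent costs.

Let $\mathcal T$ be the set of $t>\ell$ at which $F$ is differentiable. On $\mathcal T$, put $r=F'/F$, so that $\delta'=1-r\delta$. For $(t,\theta)\in\mathcal T\times\Theta$, define
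\[
R(t,\theta)\equiv\frac{r(t)}{1-\theta},\qquad J(t,\theta)\equiv 1-R(t,\theta)\delta(t)=\frac{\delta'(t)-\theta}{1-\theta}.
\]
Write $R_i=R(t_i,\theta_i)$ and $J_i=J(t_i,\theta_i)$. The condition is that, for all $t_1<t_2$ in $\mathcal T$ and all $\theta_1,\theta_2\in\Theta$,
\begin{equation}\label{e:star}
J_1,J_2\ge0\qquad\text{and}\qquad (R_2-R_1)\big(Q(t_2)-Q(t_1)\big)\le\big(\sqrt{J_1}+\sqrt{J_2}\big)^2 .
\end{equation}

\begin{proposition}\label{p:signed}
(i) The equilibrium prices form an interval, possibly empty or a single point, for every cost with slopes in $\Theta$ if and only if \eqref{e:star} holds. If \eqref{e:star} fails, some mixture of at most two affine schedules has multiple partial disclosure equilibria.

(ii) Every cost with slopes in $\Theta$ admits at most one partial disclosure equilibrium if and only if every mixture of at most two such schedules does. This is the case if all inequalities in \eqref{e:star} are strict.
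\end{proposition}

For type-independent costs, \eqref{e:star} says that $\delta'\ge0$ and
\begin{equation}\label{e:star0}
\big(r(t_2)-r(t_1)\big)\big(Q(t_2)-Q(t_1)\big)\le\Big(\sqrt{\delta'(t_1)}+\sqrt{\delta'(t_2)}\Big)^2 .
\end{equation}
Logconcavity of $F$ forbids any increase in $r$. Inequality \eqref{e:star0} states how large an increase can be tolerated. The next example shows that it neither follows from monotonicity of $\delta$ nor implies logconcavity of $F$.

\begin{example}\label{x:eta}
For $\eta\in(0,1/2)$, let $F(x)=kx$ on $[0,1]$ and $F(x)=k(1+2\eta(x-1))^{1/\eta-1}$ on $[1,3]$, where $k$ is such that $F(3)=1$. Then $\delta(t)=t/2$ on $(0,1]$, $\delta(t)=1/2+\eta(t-1)$ on $[1,3]$, and $\delta'=1$ beyond $3$. Thus $\delta$ is strictly increasing. The c.d.f.\ is not logconcave, since $r$ jumps from $1$ to $2(1-\eta)$ at $t=1$.

If $\eta=1/20$, let $t_1\uparrow1$ and $t_2\uparrow3$. The left side of \eqref{e:star0} tends to $\frac7{12}\cdot\frac{19}{10}>1.1$, while the right side is $(\sqrt{1/2}+\sqrt{1/20})^2<0.9$. Hence some type-independent cost with two values has multiple equilibria, although no nonnegative type-independent cost does.

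If $\eta=2/5$, the left side is positive only when $5/6<t_1<1<t_2<5/4$. It is then at most $\frac15\cdot\frac5{12}$, while the right side exceeds $1/2$. Hence uniqueness holds for all type-independent costs.
\end{example}

The multiplicity in this example is not caused by the bounded support. Continue $f$ continuously beyond $3$ by a decreasing exponential and renormalize. This leaves $r$, $Q$ and $\delta$ unchanged on $(0,3)$. It also keeps $\delta'=(F^2-fI)/F^2$ positive beyond $3$, where $(F^2-fI)'=fF-f'I>0$.

We close the section with two comparative statics. Corollary 3.2 of BCH obtains them under an additional likelihood ratio ordering of costs. When costs are nonnegative, that ordering is not needed.

\begin{corollary}\label{c:cs}
Let costs be nonnegative, with arbitrary dependence on $\tx$.

(i) Suppose that $H_2(\cdot|x)\le H_1(\cdot|x)$ for all $x$. If $H_1$ admits a partial disclosure equilibrium, so does $H_2$. At the largest equilibrium price, $H_2$ yields a weakly higher price and weakly less disclosure.

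(ii) Let $\alpha>1$. If $(\alpha\tx,\tc)$ admits a partial disclosure equilibrium, so does $(\tx,\tc)$, with weakly less disclosure at the largest equilibrium price.
\end{corollary}

\section{Type-Independent Costs}\label{s:indep}

Suppose from now on that $\tc$ is independent of $\tx$. As in Lemma 4.1 of BCH,
\[
\Gamma(y)=\E\,K(\tx-y),\qquad\text{where } K(c)\equiv c\,\Hb(c).
\]
If $H(0)=1$, only firms below the price withhold, and there is no partial disclosure equilibrium. We therefore consider distributions with $H(0)<1$. A researcher may be willing to restrict the prior but not the costs, or the reverse. The next proposition gives the weakest restriction in each case.

\begin{proposition}\label{p:four}
Fix $F$.
\begin{enumerate}
\item[(i)] A partial disclosure equilibrium exists for every $H$ with $H(0)<1$ if and only if $\dl=0$.
\item[(ii)] There is at most one for every $H$ on $[0,\infty]$ if and only if $\delta$ is strictly increasing.
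\end{enumerate}
Fix instead $H$ with $H(0)<1$.
\begin{enumerate}
\item[(iii)] A partial disclosure equilibrium exists for every $F$ if and only if $\limsup_{c\to\infty}K(c)>0$.
\item[(iv)] There is at most one for every $F$ if and only if $K$ is nondecreasing on $(0,\infty)$.
\end{enumerate}
\end{proposition}

Part (i) isolates the property on which the existence argument of BCH rests, since they derive $\dl=0$ from a thin lower tail. In the model of Dye (1985), $K$ is linear on $(0,\infty)$, so both (iii) and (iv) apply. Infinite costs are not essential for this: the distribution $\Hb(c)=1/(1+c)$ on $\R_+$ also yields exactly one partial disclosure equilibrium for every prior. By contrast, every cost with a finite mean and $H(0)<1$ fails both tests.

For costs of either sign, Proposition \ref{p:signed} has a simple consequence.

\begin{corollary}\label{c:logc}
Suppose that the c.d.f.\ $F$ is logconcave and is not of the form $ke^{bx}$ on any left half-line. Then every $H$ on $[-\infty,\infty]$ admits at most one partial disclosure equilibrium.
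\end{corollary}

The exclusion is necessary, because an exactly exponential lower tail makes $\delta$ constant on a half-line, as in the Laplace example of BCH. It is automatic when $\ell$ is finite or the lower tail is thin. A logconcave density has a logconcave c.d.f.\ (Bagnoli and Bergstrom 2005), so the corollary contains the uniqueness results that BCH derive from logconcavity. It also covers any positive $\tx$ such that $\log\tx$ has a logconcave density, since $\log F$ is then a concave nondecreasing function of $\log x$. Examples are all lognormal, gamma and Weibull distributions, and all Pareto distributions with a finite mean.

When $\dl>0$, small costs cannot sustain withholding. BCH locate the boundary for a fixed cost (Remark 4.1). We locate it for an arbitrary cost distribution.

\begin{proposition}\label{p:moment}
Suppose that $\delta$ is strictly increasing and $\dl>0$. Suppose also that $\tc\ge0$ or that $F$ is logconcave. Then a partial disclosure equilibrium exists if and only if
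\begin{equation}\label{e:moment}
\E\big[(\tc-\dl)\,e^{\tc/\dl}\big]>0,
\end{equation}
where the integrand is $0$ at $-\infty$ and $+\infty$ at $+\infty$. When it exists, it is unique.
\end{proposition}

For the standard logistic prior, $\dl=1$. A fixed cost must then exceed $1$, whereas an exponential cost only needs a mean above $1/2$. A normal cost $N(m,\sigma^2)$ needs $m+\sigma^2>1$. Dispersion in costs can therefore sustain withholding even when disclosure is beneficial on average.

We finally turn to the effect of this dispersion on the frequency of disclosure. Let $\Phi$ and $\phi$ be the standard normal c.d.f.\ and density, and let $k^*\approx0.506$ solve $\phi(k)=k\Phi(k)$.

\begin{proposition}\label{p:sigma}
Let $\tc\sim N(m,\sigma^2)$, let $F$ be arbitrary, and let $D(\sigma)$ be the probability of disclosure at the largest equilibrium price.
\begin{enumerate}
\item[(i)] Let $m\le0$. If a partial disclosure equilibrium exists at $\sigma_0>0$, one exists at every $\sigma\ge\sigma_0$, and $D$ is strictly decreasing on $[\sigma_0,\infty)$.
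\item[(ii)] Let $m>0$. For all sufficiently large $\sigma$, a partial disclosure equilibrium exists and $D$ is strictly increasing.
\item[(iii)] Let $m>0$ and $\tx\sim N(\mu,\sigma_x^2)$. If $m<2k^*\sigma_x$, then $D$ first decreases and then increases. If $m\ge2k^*\sigma_x$, then $D$ is strictly increasing on $(0,\infty)$.
\end{enumerate}
\end{proposition}

Part (ii) contradicts the large-variance claim in Proposition 4.2 of BCH. Their argument concerns the response of the price, but $\sigma$ also changes the probability of disclosure at a given price. As costs become very dispersed, this probability approaches $1/2$, and it does so from below when the mean cost is positive. The distinction matters empirically. BCH estimate $m\approx1.77$ and $\sigma_x\approx0.65$, a ratio well above $2k^*\approx1.01$. At these values, the model predicts that cost uncertainty raises disclosure at every $\sigma$.

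\section{Conclusion}\label{s:conc}

When costs are nonnegative and independent of value, the priors that guarantee existence or uniqueness under random costs are exactly those that do so under fixed costs. Benefits from disclosure are a separate source of multiplicity, governed by \eqref{e:star}. With normal costs, the sign of the mean cost decides whether cost uncertainty always discourages disclosure.

Our conditions are exact for classes of costs or classes of priors, so a particular pair that violates them may still have a unique equilibrium. When \eqref{e:star} holds with equality somewhere, we decide uniqueness by a test on two schedules and not by a closed-form inequality. Our uniqueness results also do not cover costs that rise one-for-one with value or faster, for which the set of withholding firms need not be a half-line.

\section*{Appendix}

\pf{Lemma \ref{l:cross}} For $y\ge\max(y_0,0)$, we have $\Gamma(y)\le\E|\tx|-yN(y_0)$. Hence $y^*\equiv\sup\{y:\Gamma(y)\ge0\}$ is finite, and $y^*\ge y_0$. By dominated convergence, $\Gamma$ is left-continuous and
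\[
\Gamma(y+)-\Gamma(y)=\E\big[\tc\,\mathbf 1_{\tx-\tc=y}\big]\ge0 .
\]
It follows that $0\le\Gamma(y^*)\le\Gamma(y^*+)\le0$. Since $N(y^*)\ge N(y_0)>0$, the price $y^*$ is an equilibrium, and no larger price is. If $\Gamma(y_0)>0$, then $y^*\ne y_0$. \qed

\pf{Proposition \ref{p:exist}} Choose $t>\ell$ with $\delta(t)<\varepsilon c_0$, and let $y=t-c_0$. A firm with $x\in(y,t)$ withholds with probability at least $\varepsilon$. Using $I(y)\le I(t)=F(t)\delta(t)$,
\begin{align*}
\Gamma(y)&\ge\varepsilon\int_y^t(x-y)dF(x)-I(y)=\varepsilon F(t)\big(c_0-\delta(t)\big)-(1-\varepsilon)I(y)\\
&\ge F(t)\big(\varepsilon c_0-\delta(t)\big)>0 .
\end{align*}
In particular $N(y)>0$, and Lemma \ref{l:cross} applies. \qed

\pf{Proposition \ref{p:nonneg}} Assume (i). Then $B\equiv\delta-A$ and $\delta$ are both strictly increasing. We prove (ii) in three steps.

\emph{Step 1: a logconcave weight.} For $p>\ell$, define
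\[
S(p)\equiv\inf_{b>0}\frac{I(p+b)}{b}.
\]
This is the lower-tail version of the buffered probability of Mafusalov and Uryasev (2018); we verify the properties that we use. For finite $t>\ell$, convexity of $I$ gives
\[
I(x)\ge I(t)+F(t)(x-t)=F(t)(x-Q(t)),
\]
with equality at $x=t>Q(t)$. Hence $S(Q(t))=F(t)$. For $p\ge\mu$, we have $I(x)\ge x-p$, and $I(x)/x\to1$ as $x\to\infty$, so $S(p)=1$. Thus $S$ is positive, and $S(Q(t))=F(t)$ also holds at $t=\infty$. Because $\log I$ is concave, $\log S$ is an infimum of concave functions of $p$. It is therefore concave.

\emph{Step 2: the gap falls with the price.} Fix $u$ and let $q(x)=x-C(x,u)\in[-\infty,x]$. If $x_1<x_2$ and $q(x_1)$ is finite, the growth bound and the identity $x-A=Q+B$ give
\begin{equation}\label{e:q}\tag{A.1}
q(x_2)-q(x_1)\ge Q(x_2)-Q(x_1)+B(x_2)-B(x_1)>0 .
\end{equation}
So $q$ is nondecreasing. At a price $y>\ell$, the withholding set is therefore $(\ell,t)$, up to its endpoint, for some $t\in[y,\infty]$. With $g\equiv Q(t)-y$,
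\[
G_u(y)=F(t)(Q(t)-y)=g\,S(y+g).
\]
Take $\ell<y_1<y_2$, with thresholds $t_1\le t_2$ and gaps $g_1,g_2$. We claim that $g_2<g_1$. This is clear if $t_1=t_2$. Otherwise, for $t_1<x_1<x_2<t_2$ we have $q(x_1)\ge y_1$ and $q(x_2)<y_2$. Let $x_1\downarrow t_1$ and $x_2\uparrow t_2$ in \eqref{e:q}. Since $B$ is strictly increasing, $Q(t_2)-Q(t_1)<y_2-y_1$, which is the claim.

\emph{Step 3: monotonicity.} We first show that
\begin{equation}\label{e:g}\tag{A.2}
G_u(y_2)<g_1S(y_2+g_1).
\end{equation}
By Step 2, $y_2+g_1>Q(t_2)$. If $y_2+g_1\le\mu$, then $y_2+g_1=Q(t_3)$ for some $t_3\in(t_2,\infty]$ with $F(t_3)>F(t_2)$. The right side of \eqref{e:g} minus the left side is then $\int_{t_2}^{t_3}(x-y_2)dF(x)$, which is positive because $t_2\ge y_2$. If $y_2+g_1>\mu$, the right side equals $g_1>\mu-y_2$, and $\mu-y_2\ge G_u(y_2)$, again because $t_2\ge y_2$.

By logconcavity, the ratio $S(y+g_1)/S(y)$ is nonincreasing in $y\ge y_1$ if $g_1\ge0$, and nondecreasing if $g_1\le0$. In both cases,
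\[
\frac{G_u(y_2)}{S(y_2)}<g_1\frac{S(y_2+g_1)}{S(y_2)}\le g_1\frac{S(y_1+g_1)}{S(y_1)}=\frac{G_u(y_1)}{S(y_1)} .
\]
By \eqref{e:mix}, $\Gamma/S$ is strictly decreasing on $(\ell,\infty)$. This proves (ii), which in turn implies (iii).

Suppose now that (i) fails, so that $\delta(t_2)-\delta(t_1)\le A(t_2)-A(t_1)$ for some $t_1<t_2$. If the left side is negative, increase $t_2$ until it is zero. Thus we may assume that $\delta(t_2)-\delta(t_1)=\kappa(A(t_2)-A(t_1))$ with $\kappa\in[0,1]$. The deterministic cost
\[
C(x)=\max\big\{0,\ \delta(t_1)+\kappa(A(x)-A(t_1))\big\}
\]
grows no faster than $A$, and is fixed if $A=0$. The function $x-C(x)$ is strictly increasing and equals $Q(t_i)$ at $t_i$. Hence $Q(t_1)$ and $Q(t_2)$ are distinct equilibrium prices, and (iii) fails.

Finally, assume (i) and let $\ell$ be finite. If $\Pr(\tx-\tc<\ell)>0$, unraveling is not an equilibrium, and $\Gamma(\ell)>0$. Lemma \ref{l:cross} and (ii) then give exactly one equilibrium. Otherwise, unraveling is an equilibrium, and for almost every $u$ the nondecreasing function $q$ is at least $\ell$ on $(\ell,\infty)$. Take $y>\ell$ with threshold $t$, and let $x_1\downarrow\ell$ and $x_2\uparrow t$ in \eqref{e:q}. This gives $Q(t)-\ell<y-\ell$, so $G_u(y)<0$. Hence there is no partial disclosure equilibrium. \qed

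\pf{Proposition \ref{p:signed}} Extend each real-valued schedule to $\R$ with slopes in $\Theta$. Then $x-C(x,u)$ is an increasing bi-Lipschitz bijection of $\R$, and the threshold $t(y)$ is its inverse. In particular, $\tx-\tc$ has no atom in $\R$, so Lemma \ref{l:cross} is available. Also, every equilibrium price is an average of values of $Q$, and so is at most $\mu$.

The function $G_u(y)=(t(y)-y)F(t(y))-I(t(y))$ is locally absolutely continuous, and vanishes where $t(y)\le\ell$. For almost every other $y$, we have $t=t(y)\in\mathcal T$ and $t'(y)=1/(1-\theta)$ for some $\theta\in\Theta$. At every such point,
\begin{equation}\label{e:der}\tag{A.3}
G_u'(y)=F(t)\big[(t-y)R(t,\theta)-1\big]=F(t)\big[R(t,\theta)(Q(t)-y)-J(t,\theta)\big].
\end{equation}
If $Q(t)=y$, then $G_u=0$ and $G_u'=-FJ$. Otherwise $G_u'=aG_u$, where
\[
a(t,\theta,y)\equiv R(t,\theta)-\frac{J(t,\theta)}{Q(t)-y}.
\]
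Write $a_i=a(t_i,\theta_i,y)$ and $Q_i=Q(t_i)$. For $Q_1<y<Q_2$,
\[
a_1-a_2=R_1-R_2+\frac{J_1}{y-Q_1}+\frac{J_2}{Q_2-y}.
\]
When $J_1,J_2\ge0$, the infimum of the last two terms over $y\in(Q_1,Q_2)$ is $(\sqrt{J_1}+\sqrt{J_2})^2/(Q_2-Q_1)$. Therefore, given $J\ge0$, condition \eqref{e:star} is equivalent to
\begin{equation}\label{e:a}\tag{A.4}
a_2\le a_1\qquad\text{whenever }Q_1<y<Q_2 .
\end{equation}
Strict inequality in \eqref{e:star} implies strict inequality in \eqref{e:a}.

\emph{Part (i), sufficiency.} Assume \eqref{e:star}. For $y>\ell$, define
\[
\lambda(y)\equiv\inf\{a(t,\theta,y):t\in\mathcal T,\ \theta\in\Theta,\ Q(t)<y\},\qquad w(y)\equiv\exp\Big(-\int_\mu^y\lambda\Big).
\]
The index set is nonempty and grows with $y$, and each term is nonnegative and nonincreasing in $y$. So $\lambda$ is finite, nonnegative and nonincreasing, and $w$ is well defined.

We have $G_u'\le\lambda G_u$ almost everywhere. Indeed, if $Q(t)<y$, then $G_u<0$ and $a\ge\lambda$. If $Q(t)>y$, then $G_u>0$ and $a\le\lambda$ by \eqref{e:a}. If $Q(t)=y$, then $G_u'\le0=G_u$. Hence $wG_u$ is nonincreasing on $(\ell,\infty)$. The same holds for the two infinite schedules, whose functions $G_u$ are pointwise limits of those of the schedules $\theta x\pm n$. Thus $w\Gamma$ is nonincreasing. Since $N$ is nondecreasing, the equilibrium prices form an interval.

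\emph{Part (i), necessity.} The affine schedule $C(x)=t-y+\theta(x-t)$ has threshold $t$ at the price $y$, and \eqref{e:der} holds at this price if $t\in\mathcal T$. If $J(t,\theta)<0$, use this schedule with $y=Q(t)$. Then $\Gamma(y)=0$ and $\Gamma'(y)>0$. If $J\ge0$ but \eqref{e:a} fails at $(t_1,\theta_1,t_2,\theta_2,y)$, the two corresponding affine schedules have $G_1(y)<0<G_2(y)$. Mix them with probabilities $p_1,p_2$ such that $\Gamma(y)=0$. Then
\[
\Gamma'(y)=p_2G_2(y)(a_2-a_1)>0 .
\]
In both cases, $y$ is an equilibrium price and $\Gamma(y_0)>0$ for some $y_0>y$. Lemma \ref{l:cross} gives an equilibrium price above $y_0$, so the equilibrium prices do not form an interval.

\emph{Part (ii).} Suppose that mixtures of at most two schedules admit at most one equilibrium price, or that \eqref{e:star} holds strictly. In both cases \eqref{e:star} holds, by part (i). Suppose that some cost has equilibrium prices $y_1<y_2$. Each $wG_u$ is nonincreasing, and its mean over $u$ vanishes at both prices. So, for almost every $u$, $wG_u$ equals a constant $k_u$ on $[y_1,y_2]$, and $\E k_{\tilde u}=0$.

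Among these schedules, call active those under which withholding has positive probability at $y_1$. Active schedules have positive probability, and the others have $k_u=0$. Hence either some active schedule has $k_u=0$, or two active schedules have constants of opposite signs. In both cases, all of $[y_1,y_2]$ consists of equilibrium prices for a mixture of at most two schedules. This contradicts the first hypothesis.

To contradict the second, note that the selected schedules are real-valued. The schedule $-\infty$ is not active. For the schedule $+\infty$, the function $w(y)(\mu-y)$ is strictly decreasing on $[y_1,y_2]$, because $y_2\le\mu$. If $k_u=0$, then \eqref{e:der} gives $J=0$ at almost every $y\in[y_1,y_2]$. If two constants have opposite signs, then $Q_1<y<Q_2$ and $a_1=\lambda=a_2$ at almost every such $y$. Neither is possible when \eqref{e:star} is strict. \qed

\pf{Corollary \ref{c:cs}} With nonnegative costs, all firms below the price withhold, so
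\[
\Gamma(y)=-I(y)+\int_y^\infty(x-y)\Hb(x-y|x)\,dF(x).
\]
Hence $\Gamma_2\ge\Gamma_1$, and clearly $N_2\ge N_1$. Apply Lemma \ref{l:cross} to $H_2$ at the largest equilibrium price $y_1^*$ of $H_1$. This gives $y_2^*\ge y_1^*$, and so $N_2(y_2^*)\ge N_1(y_1^*)$. For (ii), a change of units turns $(\alpha\tx,\tc)$ into $(\tx,\tc/\alpha)$, and $\tc/\alpha\le\tc$. \qed

\pf{Proposition \ref{p:four}} \emph{Parts (i) and (ii).} If $H(0)<1$, then $\Pr(\tc\ge c_0)>0$ for some $c_0>0$, so Proposition \ref{p:exist} applies when $\dl=0$. If $\dl>0$, a fixed cost $c_0\in(0,\dl)$ admits no solution to $\delta(t)=c_0$. Part (ii) follows from Proposition \ref{p:nonneg} with $A=0$.

\emph{Part (iii).} Suppose that $K(c_n)\ge\kappa>0$ along a sequence $c_n\to\infty$. Then $K\ge\kappa/2$ on $[c_n/2,c_n]$. At $y_n=-3c_n/4$,
\[
\Gamma(y_n)\ge\frac\kappa2\Pr(|\tx|\le c_n/4)-I(y_n)\longrightarrow\frac\kappa2,
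\]
and Lemma \ref{l:cross} gives an equilibrium.

Conversely, suppose that $K(c)\to0$. Let $\varepsilon=\Hb(0)>0$, and let $k(s)=\sup_{c\ge s}K(c)$ for $s\ge0$. Then $0<k(0)<\infty$ and $k(s)\to0$. Put $\beta=8k(0)/\varepsilon$. Choose $0=b_0<b_1<b_2<\cdots$ tending to infinity, with $b_1>\beta$ and $k(b_n/2)\le2^{-n}k(0)$. For $s\ge0$, define
\[
\psi(s)=\beta\sum_{n\ge1}2^{-n}\frac{b_n}{b_n+s},\qquad F(-s)=-\psi'(s)=\beta\sum_{n\ge1}2^{-n}\frac{b_n}{(b_n+s)^2}.
\]
Since $F(0)\le\beta/b_1<1$, we can complete $F$ with an exponential upper tail. The result has a positive density on $\R$ and a finite mean, and $I(-s)=\psi(s)$.

Because $K(c)\le\varepsilon c$ for $c<0$, we have $\Gamma(y)\le\E[K(\tx-y)^+]-\varepsilon I(y)$. For $y\ge0$, this is at most $k(0)-\varepsilon\beta<0$. For $y=-s<0$, splitting the expectation at $\tx=-s/2$ gives
\[
\Gamma(-s)\le k(0)F(-s/2)+k(s/2)-\varepsilon\psi(s).
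\]
Since $(b_n+s/2)^2\ge b_1(b_n+s)$ for $n\ge1$, the first term is at most $k(0)\psi(s)/b_1\le\varepsilon\psi(s)/8$. If $s\in[b_{n-1},b_n]$, then $\psi(s)\ge2^{-n-1}\beta$, so the second term is at most $2^{1-n}k(0)\le\varepsilon\psi(s)/2$. Hence $\Gamma<0$ everywhere.

\emph{Part (iv).} Since $\Hb(0)>0$, the function $K$ is strictly increasing on $(-\infty,0]$. If it is also nondecreasing on $(0,\infty)$, it is nondecreasing on $\R$. Then $\Gamma(y)=\E K(\tx-y)$ is strictly decreasing on $(\ell,\infty)$, because $\tx<y$ has positive probability there.

Conversely, suppose that $K(c_1)>K(c_2)$ with $0<c_1<c_2$. As $L\to\infty$, the ratio $K(c_1-L)/K(c_2-L)$ tends to one. So we can choose $L>c_2$ and $p\in(0,1)$ such that
\[
\frac{K(c_2)}{|K(c_2-L)|}<\frac{1-p}{p}<\frac{K(c_1)}{|K(c_1-L)|}.
\]
If $\tx$ equals $0$ with probability $p$ and $-L$ otherwise, then $\Gamma(-c_2)<0<\Gamma(-c_1)$. Add to $\tx$ an independent exponential variable with a small mean. Both inequalities survive by dominated convergence, because $K$ is right-continuous and $|K(c)|\le|c|$. Now $\tx$ has a density, $\Gamma$ is continuous, and $N(-c_2)>0$. There is thus an equilibrium price in $(-c_2,-c_1)$, and another above $-c_1$ by Lemma \ref{l:cross}. \qed

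\pf{Corollary \ref{c:logc}} Let $t\in\mathcal T$. Logconcavity gives $F(x)\le F(t)e^{r(t)(x-t)}$ for $x\le t$. If $r(t)>0$, integration gives $r(t)\delta(t)\le1$, with equality only if $F$ is exponential on $(-\infty,t]$. Hence $\delta'(t)=1-r(t)\delta(t)>0$, and this is also true if $r(t)=0$. Since $r$ is nonincreasing, the left side of \eqref{e:star0} is nonpositive. Thus \eqref{e:star} holds strictly for $\Theta=\{0\}$, and Proposition \ref{p:signed}(ii) applies. \qed

\pf{Proposition \ref{p:moment}} Since $\delta(t)\le t-\ell$, we have $\ell=-\infty$, and $\delta(t)\to\dl$ as $t\to-\infty$. Uniqueness follows from Proposition \ref{p:nonneg} or Corollary \ref{c:logc}. Write $G_c$ for the function in \eqref{e:mix} under the fixed cost $c$. For finite $c$, as $y\to-\infty$,
\[
\frac{G_c(y)}{I(y)}=\Big(\frac{c}{\delta(y+c)}-1\Big)\exp\Big(\int_y^{y+c}\frac{dt}{\delta(t)}\Big)\longrightarrow\Big(\frac c\dl-1\Big)e^{c/\dl}.
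\]
With the stated conventions, the limit is also valid for $c=\pm\infty$. The ratio is at least $-1$ and at most $(c^+/\dl)e^{c/\dl}$. Let $L$ be the left side of \eqref{e:moment}. We obtain $\Gamma(y)/I(y)\to L/\dl$, by Fatou's lemma if $L=\infty$ and by dominated convergence otherwise. If $L>0$, Lemma \ref{l:cross} gives an equilibrium.

Conversely, let $y^*$ be an equilibrium price. There is a positive function $w$ such that $w\Gamma$ and $wG_0=-wI$ are both nonincreasing. For nonnegative costs, take $w=1/S$ from the proof of Proposition \ref{p:nonneg}. For logconcave $F$, take $w$ from the proof of Proposition \ref{p:signed}. Since $\ell=-\infty$ and $\Pr(\tc>-\infty)>0$, the function $N$ is positive everywhere. Monotonicity and uniqueness then give $\Gamma>0$ on $(-\infty,y^*)$. On this half-line, $\Gamma/I=(w\Gamma)/(wI)$ is positive and nonincreasing. Its limit at $-\infty$ is therefore positive. \qed

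\pf{Proposition \ref{p:sigma}} Let $s=\sigma^2$ and $\tz=\tx-\tc+m=\tx+\sigma\tilde\xi$, where $\tilde\xi$ is an independent standard normal variable. Let $f_s$, $F_s$ and $I_s$ be the density, c.d.f.\ and integrated c.d.f.\ of $\tz$. They are smooth and positive for $s>0$, and each solves the heat equation $\partial_s=\frac12\partial_z^2$. Since $\E[\tilde\xi\mathbf 1_{\tilde\xi<a}]=-\phi(a)$,
\[
M(z,s)\equiv z-\E(\tx\mid\tz<z)=\frac{I_s(z)-sf_s(z)}{F_s(z)}.
\]
At the price $y=z-m$, we have $N(y)=F_s(z)$ and $\Gamma(y)=F_s(z)(m-M(z,s))$. Equilibria are therefore the solutions of $M=m$.

Let $e(z)$ and $V(z)>0$ be the mean and variance of $\tx$ given $\tz=z$. Differentiating the normal kernel gives Tweedie's formulas (see Efron 2011):
\[
e=z+s\,f_s'/f_s,\qquad V=s\,e'=s\big(1+s(f_s'/f_s)'\big).
\]
Fix a probability of withholding $n\in(0,1)$. Let $z(s)=F_s^{-1}(n)$ and $h(n,s)=M(z(s),s)$. The heat equation gives $z'(s)=-f_s'/(2f_s)$, and so
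\begin{equation}\label{e:heat}\tag{A.5}
n\frac{\partial h}{\partial s}=-\frac{f_s}{2}-\frac{sf_s''}{2}-(F_s-sf_s')\frac{f_s'}{2f_s}=-\frac{f_s}{2s}\,\Omega,\qquad \Omega\equiv V+\frac{F_s}{f_s}(e-z).
\end{equation}

\emph{Part (i).} Since $e$ is strictly increasing, $e(z)>\E(\tx\mid\tz<z)$, that is, $e-z>-M$. By \eqref{e:heat}, $\partial h/\partial s<0$ whenever $h\le0$. Let $n=1-D(\sigma_0)$, so that $h(n,\sigma_0^2)=m\le0$. Then $h(n,s)<m$ for every $s>\sigma_0^2$. At such an $s$, the function $\Gamma$ is positive at the price where $N=n$. By Lemma \ref{l:cross}, there is a higher equilibrium price, so $D(\sigma)<D(\sigma_0)$. The same argument applies from any larger starting point.

\emph{Part (ii).} As $\sigma\to\infty$, dominated convergence gives, uniformly for $z$ in compact sets,
\[
F_s\to\tfrac12,\qquad \sigma f_s\to\phi(0),\qquad e\to\mu,\qquad \E(\tx\mid\tz<z)\to\mu,\qquad V/\sigma\to0 .
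\]
For the last limit, put $\tilde v=(\tx-z)/\sigma$. Then $V/\sigma\le\E[|\tx-z|\,|\tilde v|\phi(\tilde v)]/\E\phi(\tilde v)$, and $|\tilde v|\phi(\tilde v)$ is bounded and tends to zero. Consequently,
\[
M\to z-\mu,\qquad \frac{\partial M}{\partial z}=1-\frac{f_s}{F_s}\big(e-\E(\tx\mid\tz<z)\big)\to1,\qquad \frac\Omega\sigma\to\frac{\mu-z}{2\phi(0)} .
\]
For large $\sigma$, the equation $M=m$ thus has exactly one root in $[\mu+m/2,\mu+2m]$. The root is interior, and $\partial M/\partial z>0$ and $\Omega<0$ there. It corresponds to the largest equilibrium price, because equilibrium prices are at most $\mu$. At this root, both partial derivatives of $h$ are positive. By the implicit function theorem, the equilibrium value of $n=1-D$ is strictly decreasing in $s$.

\emph{Part (iii).} Let $v=\sqrt{\sigma_x^2+\sigma^2}$, $t=\Phi^{-1}(n)$ and $\Lambda=\phi/\Phi$. Recall that $-1<\Lambda'<0$. The equilibrium condition is
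\[
\hat M(t,v)\equiv tv+\sigma_x^2\Lambda(t)/v=m .
\]
Since $\partial\hat M/\partial t\ge v-\sigma_x^2/v>0$, there is a unique solution $t(v)$, and it is smooth. At the solution, $\partial\hat M/\partial v=(2tv-m)/v$. Put $k=m/(2v)$ and $k_0=m/(2\sigma_x)$. Then $t'(v)$ has the sign of $k-t(v)$. This is the sign of $\hat M(k,v)-m$, and hence of
\[
k\Lambda(k)-k_0^2 .
\]
The derivative of $D$ has the opposite sign. As $\sigma$ rises from $0$ to $\infty$, $k$ falls from $k_0$ to $0$. The function $k\Lambda(k)$ vanishes at zero and is strictly logconcave on $(0,\infty)$, since $(\log\Lambda)''=-1-\Lambda'<0$.

If $k_0<k^*$, then $k_0\Lambda(k_0)>k_0^2$. So the displayed expression changes sign exactly once as $k$ falls, from positive to negative.

If $k_0\ge k^*$, it is negative on all of $(0,k_0)$. Indeed, for $k\in[k^*,k_0)$ we have $k\Lambda(k)\le k^2<k_0^2$. The logarithmic derivative of $k\Lambda(k)$ at $k^*$ is $1/k^*-2k^*>0$, so this function increases on $(0,k^*]$. Hence $k\Lambda(k)<(k^*)^2\le k_0^2$ for $k<k^*$. \qed

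\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Akerlof, G. (1970). The market for ``lemons'': Quality uncertainty and the market mechanism. \emph{Quarterly Journal of Economics} 84, 488--500.
\item Bagnoli, M. and T. Bergstrom (2005). Log-concave probability and its applications. \emph{Economic Theory} 26, 445--469.
\item Bertomeu, J., E. Cheynel and K. Hu (2026a). Random disclosure costs: A unified theory of disclosure. arXiv:2610.27627.
\item Bertomeu, J., E. Cheynel and K. Hu (2026b). Disclosure under noisy information processing. arXiv:2609.07898.
\item Bird, D. (2018). Dynamic disclosure with uncertain disclosure costs. Sapir Center Discussion Paper 5-2018, Tel Aviv University.
\item Dye, R. (1985). Disclosure of nonproprietary information. \emph{Journal of Accounting Research} 23, 123--145.
\item Efron, B. (2011). Tweedie's formula and selection bias. \emph{Journal of the American Statistical Association} 106, 1602--1614.
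\item Jovanovic, B. (1982). Truthful disclosure of information. \emph{Bell Journal of Economics} 13, 36--44.
\item Jung, W. and Y. Kwon (1988). Disclosure when the market is unsure of information endowment of managers. \emph{Journal of Accounting Research} 26, 146--153.
\item Kartik, N., F. X. Lee and W. Suen (2026). Multi-sender disclosure with costs. arXiv:2601.10048.
\item Mafusalov, A. and S. Uryasev (2018). Buffered probability of exceedance: Mathematical properties and optimization. \emph{SIAM Journal on Optimization} 28, 1077--1103.
\item Quah, J. and B. Strulovici (2012). Aggregating the single crossing property. \emph{Econometrica} 80, 2333--2348.
\item Verrecchia, R. (1983). Discretionary disclosure. \emph{Journal of Accounting and Economics} 5, 179--194.
\item Whitmeyer, M. and K. Zhang (2022). Costly evidence and discretionary disclosure. arXiv:2208.04922.
\end{list}

\end{document}
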